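\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tc}{T_{\rm KTB}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Microscopic Derivation of $1/f$ Flux Noise Near the KTB Transition
in Overdamped Josephson Junction Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the low-frequency magnetic flux noise of an overdamped Josephson
junction array from its equations of motion, with no scaling ansatz and no model
of vortex motion. For the XY model with time-dependent Ginzburg-Landau dynamics,
with or without junction shunts, we prove that in the critical regime of the
Kosterlitz-Thouless-Berezinskii (KTB) transition the noise power below frequency
$f$ tends to zero with $f$, but no faster than $1/\ln(1/f)$. The spectral exponent
is therefore exactly 1, with a logarithmic correction. Just above the transition
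the low-frequency knee carries an additional power, whose limit is universal. The
proof bounds the dynamic stiffness on both sides by static ones, and then uses
recent theorems on the static critical behavior.
\end{abstract}
\maketitle

An array of Josephson junctions is a direct realization of the two-dimensional XY
model, and its magnetic flux noise reveals the equilibrium dynamics of the
Kosterlitz-Thouless-Berezinskii (KTB) transition \cite{ktb}. At the transition
temperature $\Tc$ the phase stiffness, in units of $k_BT$, drops from $2/\pi$ to
zero \cite{nk}. Slightly above $\Tc$ the array still responds as a superconductor
on lengths below the correlation length $\xi$, and at frequencies above a
crossover frequency $f_\xi$ that vanishes at the transition. Shaw {\it et al.}
\cite{shaw} measured a spectral density $S_\Phi(f)$ that was flat below $f_\xi$ and
fell as $1/f$ above it, and described their data by
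$fS_\Phi=\Phi_0^2F(f/f_\xi)$. Calculations for the XY model with time-dependent
Ginzburg-Landau (TDGL) dynamics had given $1/f^2$ instead \cite{houlrik}. The
authors left this conflict open, together with the apparent independence of $F$
from the ratios of the instrumental lengths to $\xi$.

Subsequent studies have not agreed on the exponent in $S_\Phi\propto f^{-\alpha}$.
Simulations gave $0.85$--$0.95$ for TDGL dynamics and $1.17$--$1.27$ for
resistively shunted junctions \cite{tiesinga}, and $3/2$ or nearly 2 for other
choices of observable and detector \cite{hwang,kim}. Analytic treatments rest on
effective descriptions of the vortices \cite{wagenblast,korshunov,curtis}. The
theory of diffusing pairs \cite{ahns} predicts $\alpha=1$ at $\Tc$
\cite{korshunov,curtis}, but it assumes that the pairs are dilute and relax
independently. To our knowledge the exponent has not been derived from the
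dynamics of the array itself. In this paper we prove that $\alpha=1$, in the
precise sense of Eqs.~(\ref{main}) and (\ref{point}) below, and we find the total
power under the knee of the spectrum.

We consider a finite square array with free edges and island phases $\theta_x$.
The bond $e$ from $x$ to $x+u$, with $u=\hat x$ or $\hat y$, has phase difference
$\phi_e=\nabla_e\theta=\theta_{x+u}-\theta_x$. The equations of motion are
\begin{equation}
\Gamma\dot\theta=-\frac{\partial H}{\partial\theta}+\zeta,\qquad
H=-K\sum_e\cos\phi_e .
\label{eom}
\end{equation}
Here $K=E_J/k_BT$, and $\zeta$ is Gaussian white noise with covariance
$2\Gamma\delta(t-t')$. The friction $\Gamma$ is any constant symmetric matrix with
$1\le\Gamma\le\gamma$, the lower bound fixing the unit of time. TDGL dynamics is
$\Gamma=1$. Shunts across the junctions add a graph Laplacian to $\Gamma$, so they
are allowed provided the islands also have some conductance to ground. The
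stationary weight is $e^{-H}$, and correlations decay as $e^{-t\mathcal L}$, where
\[
\mathcal L=\sum_{x,y}\partial_x^*M_{xy}\partial_y,\qquad
\partial_x^*=-\partial_x+\partial_xH,
\]
$M=\Gamma^{-1}$, and $\partial_x=\partial/\partial\theta_x$. This operator is
self-adjoint and nonnegative.

We neglect screening and compute the flux of the supercurrents,
$\Phi=i_c\sum_eh_e\sin\phi_e$, where $h_e$ is the mutual inductance between bond
$e$ and the detector. For a bond field $\eta$ let $\|\eta\|^2=\sum_e\eta_e^2$ and
$J_\eta=K\sum_e\eta_e\sin\phi_e$. Let $\nu$ be the spectral measure of $\mathcal L$
for $J=J_h/\|h\|$, that is, the distribution of relaxation rates $\lambda$. Then
\begin{gather}
S_\Phi(f)=(2\pi k_BT/\Phi_0)^2\|h\|^2S(f),\nonumber\\
S(f)=\int\frac{2\lambda\,d\nu(\lambda)}{\lambda^2+4\pi^2f^2}.
\label{spec}
\end{gather}
We write $C(t)$ for the Fourier transform of $S$, and $P(f)=\int_{-f}^fS(f')df'$
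for the power below $f$. From now on we set $\|h\|=1$. The geometry enters our
estimates only through
\[
\epsilon^2=\sum_{u=\hat x,\hat y}\sum_e(h_{e+u}-h_e)^2,
\]
with $h=0$ outside the array. This parameter vanishes when the array, the detector
and their separation are all made large compared with the lattice constant. We put
no condition on their sizes relative to $\xi$.

The critical regime is reached by letting $T\to\Tc$ and $\epsilon\to0$ at fixed
$f>0$. We call any limit $S_*(f)$ of $S(f)$ along such a sequence a {\it critical
spectrum}, and define $C_*$ and $P_*$ from it. Such limits exist along
subsequences, because $\nu$ has mass at most $K$ (see below). Each has the form
(\ref{spec}) with a finite measure $\nu_*$ on $(0,\infty)$, so that $P_*(f)\to0$ as
$f\to0$ and $C_*(t)\to0$ as $t\to\infty$. Our main result is that every critical
spectrum obeys
\begin{equation}
P_*(f)\ge\frac{c}{\ln(1/f)},\qquad C_*(t)\ge\frac{c}{\ln t}
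\label{main}
\end{equation}
for all small $f$ and all large $t$, with a constant $c>0$. It follows that
\begin{equation}
\lim_{f\to0}fS_*(f)=0,\qquad\limsup_{f\to0}\,(\ln f)^2fS_*(f)>0 .
\label{point}
\end{equation}
The first statement is dominated convergence in Eq.~(\ref{spec}). If the second
failed, integration would contradict Eq.~(\ref{main}). Thus a law
$S_*\sim f^{-\alpha}|\ln f|^{-\beta}$ is possible only for $\alpha=1$ and
$1<\beta\le2$. The pair theory corresponds to $\beta=2$. Our second result concerns
the approach from above. If $T\to\Tc^+$, with $\epsilon\to0$ sufficiently fast,
then
\begin{equation}
P(f)\to 2/\pi+P_*(f).
\label{knee}
\end{equation}
The extra term is the area under the knee, which slides to zero frequency at the
transition.

To derive these results, we compare a dynamic stiffness with a static one. The
dynamic stiffness at Laplace frequency $s$ is
\begin{equation}
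D(s)=K\sum_e\av{\cos\phi_e}h_e^2-\av{J^2}+\int\frac{s\,d\nu}{s+\lambda}.
\label{D}
\end{equation}
For the static one, take a square {\it cell} of side $\ell$ with its boundary
phases fixed at $\tau$. We assign to the cell its interior bonds and those on its
left and bottom sides, so that cells tile the lattice. Let $Z_\tau(\eta)$ be its
partition function with $\phi_e$ replaced by $\phi_e+\eta_e$, and put
\begin{align}
Y_\tau(\eta)&=-\partial_t^2\ln Z_\tau(t\eta)\big|_{t=0}\nonumber\\
&=K\sum_e\av{\cos\phi_e}_\tau\eta_e^2-{\rm Var}_\tau J_\eta .
\label{Y}
\end{align}
For $\tau=0$ and a uniform field $\eta$, square symmetry gives
$Y_0(\eta)=A(\ell)\|\eta\|^2$, which defines the static stiffness $A(\ell)$. We
shall prove that at any temperature, for $0<s\le1/2$ and any $\ell\ge2$,
\begin{subequations}
\label{sand}
\begin{align}
D(s)&\le A(\ell)+O(\ell\epsilon)+\gamma Ks\,e^{4K\ell^2},\label{up}\\
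D(s)&\ge A(L)-O(s^{1/2}+L\epsilon),\quad L=\lceil s^{-2}\rceil^p .\label{low}
\end{align}
\end{subequations}
Throughout, the integer $p$ and the constants in $O(\cdot)$ depend only on $\gamma$
and on an upper bound for $K$.

We take two static facts from recent preprints, in which $\Tc$ is defined as the
threshold for exponential decay of the spin correlations. Expanding the Boltzmann
factors in Bessel functions gives $A(\ell)=a_\ell/4\pi^2+K/\ell$. Here $a_\ell$ is
the variance of the difference between the mean dual heights on two opposite sides
of a free $\ell\times\ell$ square, with heights in $2\pi\mathbb Z$. It is proved in
Ref.~\cite{oai1} that $a_\ell$ converges, to $8\pi$ at $\Tc$ and to zero above
$\Tc$. Hence
\begin{equation}
\lim_{\ell\to\infty}A(\ell)=
\begin{cases}2/\pi,&T=\Tc,\\0,&T>\Tc.\end{cases}
\label{in1}
\end{equation}
Next, let $m(n)=\av{\cos\theta_0}$ in the square $[-n,n]^2$ with zero boundary
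phases. It is proved in Ref.~\cite{oai2} that at $\Tc$
\begin{equation}
m(n)=m_0\,n^{-1/8}(\ln n)^{1/16}[1+o(1)],\qquad m_0>0 .
\label{in2}
\end{equation}
From Eq.~(\ref{in2}) we shall deduce that at $\Tc$, for large $\ell$,
\begin{equation}
A(\ell)\ge\frac2\pi+\frac1{200\ln\ell}.
\label{slow}
\end{equation}

Equations (\ref{sand}), (\ref{in1}) and (\ref{slow}) imply our results. Along a
sequence defining $S_*$, pass to a subsequence on which $\nu\to\nu_*$ vaguely on
$(0,\infty)$ and $D(1)$ converges. The integrand of $D(s)-D(1)$ vanishes at
$\lambda=0$ and $\lambda=\infty$, so $D(s)$ has a limit $D_*(s)$, and
$D_*(s)-D_*(0^+)=\int s\,d\nu_*/(s+\lambda)$. At fixed $\ell$, $A(\ell)$ is
continuous in $K$. Letting $s\to0$ and then $\ell\to\infty$ in Eq.~(\ref{up})
therefore gives $D_*(0^+)\le2/\pi$. Equations (\ref{low}) and (\ref{slow}) give
$D_*(s)\ge2/\pi+c'/\ln(1/s)$ for small $s$, with $c'>0$. Consequently
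$D_*(0^+)=2/\pi$ and
\begin{equation}
\int\frac{s\,d\nu_*}{s+\lambda}\ge\frac{c'}{\ln(1/s)} .
\label{key}
\end{equation}
Since $P_*(f)=(2/\pi)\int\arctan(2\pi f/\lambda)\,d\nu_*$ and
$\arctan x\ge x/(1+x)$, the choice $s=2\pi f$ gives the first part of
Eq.~(\ref{main}). The second part follows from $s/(s+\lambda)\le e^{1-\lambda t}+st$
with $s=t^{-2}$.

For Eq.~(\ref{knee}), note that $D(0)\ge0$ (see below). At fixed $T>\Tc$,
Eqs.~(\ref{up}) and (\ref{in1}) then show that $D(0)\to0$ as $\epsilon\to0$. On a
sequence with $D(0)\to0$ we have $\int s\,d\nu/(s+\lambda)=D(s)-D(0)\to D_*(s)$.
Thus $\nu$ tends to $\nu_*$ plus an atom of mass $D_*(0^+)=2/\pi$ at $\lambda=0$,
which is Eq.~(\ref{knee}).

It remains to prove Eqs.~(\ref{sand}) and (\ref{slow}). We first collect some
properties of $Y$. Clearly $Y_\tau(\eta)\le K\|\eta\|^2$. With free or zero
boundary conditions $Z(\eta)\le Z(0)$, because $e^{K\cos\phi}$ has positive Fourier
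coefficients, and so $Y\ge0$. Applied to the whole array, this gives $D(0)\ge0$ and
$\av{J^2}\le K$. Conditioning lowers a variance on average. Hence the mean
$\av{Y_\tau(\eta)}$ over the boundary phases of a cell, inside an array with free
or zero boundary conditions, is nonnegative too. Both $Y_0$ and $\av{Y_\tau}$ are
thus quadratic forms between $0$ and $K\|\eta\|^2$, and replacing $\eta$ by $\eta'$
changes either by at most $K\|\eta-\eta'\|(\|\eta\|+\|\eta'\|)$.

We also need the inequality
\begin{equation}
Y_\tau(\eta)\le Y_0(\eta)\quad\text{for every }\tau .
\label{rs}
\end{equation}
It is the XY analog of an inequality for lattice Gaussians \cite{rsd}, and a dual
form appears in Ref.~\cite{oai1}. Ginibre's doubling \cite{ginibre} gives a short
proof. Writing two replicas as $\theta\pm\theta'$, we have
\begin{multline*}
Z_0(X+X')Z_0(X-X')=\int d\theta\,d\theta'\\
\times\exp\Bigl[2K\sum_e\cos(\nabla_e\theta+X_e)\cos(\nabla_e\theta'+X'_e)\Bigr].
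\end{multline*}
Expanding the exponential shows that this is a positive semidefinite kernel in
$X,X'$. The Schwarz inequality with $2X=\kappa+t\eta$ and $2X'=\kappa-t\eta$ reads
\[
Z_0(\kappa)^2Z_0(t\eta)^2\le Z_0(0)^2Z_0(\kappa+t\eta)Z_0(\kappa-t\eta).
\]
The boundary phases can be absorbed into a bond field $\kappa$, so that
$Z_\tau(\eta)=Z_0(\kappa+\eta)$. The terms of order $t^2$ then give Eq.~(\ref{rs}).

We now turn to the dynamics. Divide the array into cells by a {\it grid}, made of
the sites having a coordinate in $k+\ell\mathbb Z$. Cells at the edge may be
incomplete. Given the phases on the grid, the cells are independent. Let $J_1$ be
the conditional mean of $J$, and let $\Psi=\sum_{\rm cells}\av{Y_\tau(h)}$. By
Eqs.~(\ref{D}) and (\ref{Y}),
\begin{equation}
D(s)-\Psi=\int\frac{s\,d\nu}{s+\lambda}-\av{J_1^2}.
\label{diff}
\end{equation}
The integral equals the maximum of $\av{2Jg-g^2-g\mathcal Lg/s}$ over functions
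$g$. The energy of a cell varies by at most $4K\ell^2$. The Holley-Stroock bound
\cite{hs}, applied to each independent cell, therefore shows that the mean
conditional variance of $g$ is at most $\gamma e^{4K\ell^2}\av{g\mathcal Lg}$.
It follows that
$2\av{(J-J_1)g}\le\av{g\mathcal Lg}/s+\gamma Kse^{4K\ell^2}$. Since also
$\av{2J_1g-g^2}\le\av{J_1^2}$, we obtain
\begin{equation}
D(s)\le\Psi+\gamma Ks\,e^{4K\ell^2}.
\label{dup}
\end{equation}

For the opposite bound we show that pinning a sparse grid hardly affects the
response at frequency $s$. The idea that local dynamics cannot quickly relax
long-range correlations also underlies known bounds on dynamic exponents
\cite{locality}. For a vector field $v_x(\theta)$ write
$\partial^*v=\sum_x\partial_x^*v_x$. Two integrations by parts give Bochner's
identity,
\begin{equation}
\av{(\partial^*v)^2}=\sum_{x,y}\av{\partial_xv_y\,\partial_yv_x}
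+K\sum_e\av{\cos\phi_e(\nabla_ev)^2},
\label{boch}
\end{equation}
whose last term is at most $8K\av{|v|^2}$ in magnitude. Take
$g=(s+\mathcal L)^{-1}J$ and $w=M\partial g$, so that $J=sg+\partial^*w$. The
spectral representation gives $\av{(\partial^*w)^2}\le K$ and
$\av{|w|^2}\le\av{g\mathcal Lg}\le K/4s$. If $G$ is the Hessian matrix of $g$, then
\begin{align*}
\sum_{x,y}\partial_xw_y\,\partial_yw_x&={\rm Tr}(MGMG)\ge\gamma^{-2}\,{\rm Tr}\,G^2\\
&\ge\gamma^{-2}\sum_{x,y}(\partial_xw_y)^2 .
\end{align*}
Equation (\ref{boch}) with $v=w$ thus yields
$\sum_{x,y}\av{(\partial_xw_y)^2}=O(1/s)$. Now let $v$ equal $w$ on the grid and
zero elsewhere. By Eq.~(\ref{boch}),
\[
\av{(\partial^*v)^2}\le\sum_{y\in\rm grid}
\Bigl\langle\sum_x(\partial_xw_y)^2+8Kw_y^2\Bigr\rangle .
\]
Each site lies on at most two of the $\ell$ grids, so for some $k$ the right side
is $O(1/\ell s)$. For $x$ off the grid, $\partial_x^*w_x$ has zero conditional
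mean. Hence $J_1$ is the conditional mean of $sg+\partial^*v$. Using
$s^2\av{g^2}\le\int s\,d\nu/(s+\lambda)\le K$ in Eq.~(\ref{diff}), we find that
for this grid and $\ell s\ge1$,
\begin{equation}
D(s)\ge\Psi-O\bigl((\ell s)^{-1/2}\bigr).
\label{dlow}
\end{equation}

Next we relate $\Psi$ to $A$. Let $\bar h$ be the average of $h$ over each cell,
taken separately for the two bond directions. The discrete Poincar\'e inequality
gives $\|h-\bar h\|=O(\ell\epsilon)$. Because $h$ vanishes outside the array, its
part within a distance $\rho$ of the edge has norm $O(\rho\epsilon)$. Equation
(\ref{rs}) therefore implies $\Psi\le A(\ell)+O(\ell\epsilon)$. Together with
Eq.~(\ref{dup}), this proves Eq.~(\ref{up}).

The lower bound requires that $\av{Y_\tau}$ be insensitive to distant boundaries.
We use the representation of the XY model by two Ising models \cite{kpv,chayes}.
Put $U_x=\cos\theta_x$ and $V_x=\sin\theta_x$, and add $\sum_x(b_xU_x+b'_xV_x)$ to
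$-H$, with $b,b'\ge0$. Define $\psi_x\in[0,\pi/2]$ by $|U_x|=\cos\psi_x$. Given
$\psi$, the signs of $U$ form an Ising ferromagnet with couplings
$K\cos\psi_x\cos\psi_y$ and fields $b_x\cos\psi_x$. The signs of $V$ form an
independent one, with sines and $b'$. The density of $\psi$ is proportional to the
product of the two partition functions. By the Griffiths inequalities, the
logarithm of this product has nonnegative mixed second derivatives in $\psi$. Its
derivative in $b_x$ decreases with $\psi$, and its derivative in $b'_x$ increases.

Consider a second state, marked by a tilde, with $\tilde b\le b$ and
$\tilde b'\ge b'$. By the Fortuin-Kasteleyn-Ginibre inequality the two states can
be coupled so that $\psi\le\tilde\psi$. The Fortuin-Kasteleyn clusters can then be
coupled so that each cluster of $\tilde U$ lies inside a cluster of $U$
\cite{grimmett}. We represent the fields by a ghost site $o$ with $U_o=1$. Fix a
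cell $B$, and give independent fair signs to the clusters of $\tilde U$, with $+$
for that of $o$. In each cluster of $U$ that meets $B\cup\{o\}$, choose the site
$y\in B\cup\{o\}$ of largest $|U_y|$, preferring $o$, and give the whole cluster
the sign of $\tilde U_y$. Both states then have their correct laws on $B$.

Let $\chi_{xy}$ be the indicator that $x$ and $y$ are in the same cluster. The
signs at $x\in B$ can differ only if $\chi_{xy}-\tilde\chi_{xy}=1$ for the chosen
site $y$, and $|U_y|\ge|U_x|$. Consequently
\[
(U_x-\tilde U_x)^2\le8\!\!\sum_{y\in B\cup\{o\}}\!\!
\bigl(|U_xU_y|\chi_{xy}-|\tilde U_x\tilde U_y|\tilde\chi_{xy}\bigr),
\]
where the term $y=x$ accounts for the difference in magnitude. Every term is
nonnegative and has mean $\av{U_xU_y}-\av{\tilde U_x\tilde U_y}$. The same
construction applies to $V$, with the two states exchanged.

Let $Q$ be the concentric square whose sides are at distance $\rho\ge\ell$ from
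$B$. Infinite fields impose boundary conditions. In the ordering just described,
any array containing $Q$, with free or zero boundary conditions, lies between the
states with $\theta=0$ and with $\theta=\pi/2$ on the boundary of $Q$. These two
states are related by $U\leftrightarrow V$. When we couple the array to the first
of them, denoted $\av{\ }_Q$, the mean of each term is therefore at most
$\av{U_xU_y-V_xV_y}_Q=\av{\cos(\theta_x+\theta_y)}_Q$, or $\av{\cos\theta_x}_Q$ if
$y=o$. By the McBryan-Spencer bound \cite{ms} these are $O((\ell/\rho)^\delta)$,
where $\delta>0$ depends only on the upper bound for $K$. The coupled phases at
each site of $B$ thus differ on average by $O(\ell(\ell/\rho)^{\delta/2})$.

For $|\eta_e|\le1$, differentiating Eq.~(\ref{Y}) gives
$\partial Y_\tau/\partial\tau_x=O(\ell^4)$ at each of the $4\ell$ boundary sites.
For uniform $\eta$, square symmetry gives $\av{Y_\tau(\eta)}_Q=\bar Y\|\eta\|^2$
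with $0\le\bar Y\le K$. Choose $\rho=\ell^{p-1}$ with $p\ge2+10/\delta$. Then, for
uniform $\eta$ and any array containing $Q$,
\begin{equation}
\av{Y_\tau(\eta)}=[\bar Y+O(1/\ell)]\,\|\eta\|^2 .
\label{mix}
\end{equation}
We apply this twice. In the physical array it gives
$\Psi=\bar Y+O(1/\ell+\rho\epsilon)$. In a square of side $L=\ell^p$ with zero
boundary phases, conditioning on the grid shows that the stiffness is at most
$\sum_{\rm cells}\av{Y_\tau}$. Only a fraction $O(1/\ell)$ of these cells lie
within $\rho$ of the boundary, so $A(L)\le\bar Y+O(1/\ell)$. Thus
$\Psi\ge A(L)-O(1/\ell+L\epsilon)$. Taking $\ell=\lceil s^{-2}\rceil$ in
Eq.~(\ref{dlow}) proves Eq.~(\ref{low}).

Finally, we obtain Eq.~(\ref{slow}) by carrying out the complex rotation of
Ref.~\cite{ms} cell by cell, which replaces the bare coupling by $A(\ell)$. Set
$r=\ell^5$ and $R=r^8$. Let $q_x=\frac14\ln(R/|x|)$ for $2r\le|x|\le R$, continued
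as a constant inside and as zero outside, and let $\eta=\nabla q$. In the integral
for $m(R)=\av{e^{i\theta_0}}$, shift $\theta_x\to\theta_x+iq_x$. We integrate over
the interior of $[-r,r]^2$, where $\eta=0$, and over the interiors of the cells
outside it. For any phases on the boundary of the inner square, the conditional
mean of $e^{i\theta_0}$ has modulus at most $m(r)$ \cite{mmp}. Hence
\[
m(R)\le e^{-q_0}m(r)\prod_{\rm cells}\sup_\tau\frac{|Z_\tau(i\eta)|}{Z_\tau(0)} .
\]
In a cell at $x$ we have $\sum_e|\eta_e|=O(\ell^2/|x|)$. The ratio
$Z_\tau(z\eta)/Z_\tau(0)$ is therefore within $1/2$ of unity for complex $|z|$ up
to a constant times $|x|/\ell^2$, and its logarithm has real Taylor coefficients.
Cauchy's estimate and Eq.~(\ref{rs}) give
\[
\ln\frac{|Z_\tau(i\eta)|}{Z_\tau(0)}\le\tfrac12Y_0(\eta)+O(\ell^6/|x|^3),
\]
and the errors sum to $O(\ell^4/r)$. Moreover
$\|\eta\|^2=(\pi/8)\ln(R/2r)+o(1)$, and $\eta$ differs from its cell averages by
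$O(\ell/r)$ in squared norm. Therefore
\begin{equation}
\ln\frac{m(R)}{m(r)}\le\Bigl[\frac{\pi A(\ell)}{16}-\frac14\Bigr]\ln\frac R{2r}+o(1).
\end{equation}
By Eq.~(\ref{in2}), the left side is $-\frac18\ln(R/r)+\frac1{16}\ln8+o(1)$.
Rearranging, we find $\pi[A(\ell)-2/\pi]\ln(R/2r)\ge\ln2+o(1)$. Since
$\ln(R/2r)<35\ln\ell$ and $\ln2/(35\pi)>1/200$, Eq.~(\ref{slow}) follows. This
completes the proof.

In summary, we have shown that the critical flux noise of the array is $1/f$ up to
logarithms, in the sense of Eqs.~(\ref{main}) and (\ref{point}). The detector
enters these bounds only through the prefactor $\|h\|^2$, whatever its size
relative to $\xi$. The conflict between TDGL dynamics and a $1/f$ law is thereby
removed. A $1/f^2$ tail attached to a knee of finite area disappears at fixed $f$
as $f_\xi\to0$, whereas the noise in Eq.~(\ref{main}) survives. The scaling form of
Ref.~\cite{shaw} must also be corrected: $fS_\Phi$ cannot have a constant nonzero
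plateau in the critical limit, but must drift slowly to zero. In physical units,
the power under the knee tends to $8\pi(k_B\Tc/\Phi_0)^2\sum_eh_e^2$, independent
of the resistances. If the knee has a limiting shape carrying this power, the
product of $f_\xi$ and the white noise level tends to a constant for any dynamic
exponent $z$. The near equality of the two slopes from which $z=1.98$ was extracted
\cite{shaw} would then not by itself determine $z$.

In closing, we note the limits of these results. Equation (\ref{sand}) is
independent of Refs.~\cite{oai1,oai2}, but Eqs.~(\ref{main})--(\ref{knee}) rely on
those preprints through Eqs.~(\ref{in1}) and (\ref{in2}). Our lower bounds on the
integrated power and on the autocorrelation hold at every small frequency and long
time, but for $S_*(f)$ itself we obtain one only along a sequence of frequencies.
We have not proved a matching upper bound, nor determined $z$ or the shape of the
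knee. An array with no conductance to ground is not covered. Lastly, $1/f$ noise
has also been seen in arrays below $\Tc$ \cite{candia}, where vortices induced by a
residual field may be responsible \cite{korshunov}. We have treated only the
uniform array in zero field, and do not claim that its noise dominates the existing
data.

\begin{thebibliography}{99}
\bibitem{ktb} V. L. Berezinskii, Sov. Phys. JETP {\bf34}, 610 (1972);
J. M. Kosterlitz and D. J. Thouless, J. Phys. C {\bf6}, 1181 (1973).
\bibitem{nk} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. {\bf39}, 1201 (1977).
\bibitem{shaw} T. J. Shaw, M. J. Ferrari, L. L. Sohn, D.-H. Lee, M. Tinkham, and
J. Clarke, Phys. Rev. Lett. {\bf76}, 2551 (1996); cond-mat/9603071.
\bibitem{houlrik} J. Houlrik, A. Jonsson, and P. Minnhagen, Phys. Rev. B {\bf50},
3953 (1994), as discussed in Ref.~\cite{shaw}.
\bibitem{tiesinga} P. H. E. Tiesinga, T. J. Hagenaars, J. E. van Himbergen, and
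J. V. Jos\'e, Phys. Rev. Lett. {\bf78}, 519 (1997).
\bibitem{hwang} I.-J. Hwang and D. Stroud, cond-mat/9704108.
\bibitem{kim} B. J. Kim and P. Minnhagen, cond-mat/9902148.
\bibitem{wagenblast} K.-H. Wagenblast and R. Fazio, cond-mat/9611177.
\bibitem{korshunov} S. E. Korshunov, Phys. Rev. B {\bf66}, 104513 (2002).
\bibitem{curtis} J. B. Curtis, N. Maksimovic, N. R. Poniatowski, A. Yacoby,
B. Halperin, P. Narang, and E. Demler, arXiv:2404.06147.
\bibitem{ahns} V. Ambegaokar, B. I. Halperin, D. R. Nelson, and E. D. Siggia,
Phys. Rev. B {\bf21}, 1806 (1980).
\bibitem{oai1} OpenAI, {\it The critical correlation exponent of the planar XY
model}, preprint, 24 September 2026, github.com/openai/math. See Theorem 2.4 for the
limit of $a_\ell$, Sec.~4 for its vanishing in the massive phase, Sec.~6 for the
value $8\pi$, and Lemma 2.2 for the dual form of Eq.~(\ref{rs}).
\bibitem{oai2} OpenAI, {\it The critical logarithmic correction for the planar XY
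model}, preprint, 5 October 2026, github.com/openai/math. Equation (\ref{in2})
follows from Theorem 1.1 and Proposition 3.1. It is also stated in {\it Critical
Center Magnetization in the Planar XY Model}, ibid.
\bibitem{rsd} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. {\bf31},
749 (2017).
\bibitem{ginibre} J. Ginibre, Commun. Math. Phys. {\bf16}, 310 (1970).
\bibitem{hs} R. Holley and D. Stroock, J. Stat. Phys. {\bf46}, 1159 (1987).
\bibitem{locality} B. I. Halperin, Phys. Rev. B {\bf8}, 4437 (1973); R. Masaoka,
T. Soejima, and H. Watanabe, arXiv:2406.06415.
\bibitem{kpv} H. Kunz, C.-E. Pfister, and P.-A. Vuillermot, J. Phys. A {\bf9},
1673 (1976).
\bibitem{chayes} L. Chayes, Commun. Math. Phys. {\bf197}, 623 (1998).
\bibitem{grimmett} G. Grimmett, {\it The Random-Cluster Model} (Springer, Berlin,
2006), Chaps. 1--3.
\bibitem{ms} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf53}, 299 (1977).
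\bibitem{mmp} A. Messager, S. Miracle-Sol\'e, and C. Pfister, Commun. Math. Phys.
{\bf58}, 19 (1978).
\bibitem{candia} S. Candia, Ch. Leemann, S. Mouaziz, and P. Martinoli,
cond-mat/0111212.
\end{thebibliography}
\end{document}
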